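\documentclass{amsart}
\usepackage{amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sph}{\s_{\epsilon_1}^{n_1}\times\s_{\epsilon_2}^{n_2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Isoparametric Hypersurfaces in Products of Two Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

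\begin{abstract}
We classify the connected isoparametric hypersurfaces of $\sph$ for all
dimensions $n_i\ge2$ and all curvatures $\epsilon_i>0$, with no
completeness or other additional hypothesis. Apart from cylinders over
isoparametric hypersurfaces of one factor, they arise from the inner
product, Clifford systems, Hopf maps, and the multiplication of octonions.
The list does not depend on the curvatures.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is \emph{isoparametric} if, locally,
it and all sufficiently close parallel hypersurfaces have constant mean
curvature. In a round sphere, M\"unzner~\cite{Mu} showed that these
hypersurfaces lie in level sets of certain forms of degree $1,2,3,4$ or $6$,
the \emph{Cartan--M\"unzner polynomials}. Their classification, begun by
Cartan, was finished by Chi~\cite{Chi} and Miyaoka~\cite{Mi2}.

For products of two space forms, the study started with Urbano's
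work~\cite{Ur} on $\s^2\times\s^2$. De Lima and Pipoli~\cite{dLP} proved that,
in any non-flat such product, a connected isoparametric hypersurface has
constant \emph{angle function} $\varTheta=\|\nu_1\|^2-\|\nu_2\|^2$, where
$\nu_1+\nu_2$ is the unit normal. They obtained the classification when the
curvatures satisfy $\epsilon_1\epsilon_2\le0$. For $\epsilon_1\epsilon_2>0$,
their result assumes a distinguished point and an independence condition, and
in a product of spheres these hypotheses leave only the cylinders.
Li, Tan and Yao~\cite{LTY} have since classified the isoparametric
hypersurfaces of $\mathbb H^{n_1}\times\mathbb H^{n_2}$, and Chen, Liu and
Yang~\cite{CLY} have treated higher codimension. Neither work covers
hypersurfaces in products of spheres.

In this paper, we settle that case. We regard $\sph$, $n_i\ge2$, as the
product of the unit spheres of $\R^{N_1}$ and $\R^{N_2}$, $N_i=n_i+1$, with the
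metric of the $i$-th factor divided by $\epsilon_i$. We call a bihomogeneous
polynomial $F(x,y)$ a \emph{double Cartan--M\"unzner polynomial of type}
$(g_1,g_2)$ if, for all unit vectors $x,y$, the forms $F(\cdot,y)$ and
$F(x,\cdot)$ are Cartan--M\"unzner polynomials of degrees $g_1$ and $g_2$,
all with the same multiplicities.

\begin{restatable}{theorem}{thmA}\label{thm-poly}
A connected oriented hypersurface of $\sph$ with $\varTheta^2\not\equiv1$ is
isoparametric if and only if it is an open set of a regular level of a double
Cartan--M\"unzner polynomial.
\end{restatable}

Our main result determines these polynomials. For $r=2,4,8$, let
$h_r\colon\s^{2r-1}\to\s^r$ be the Hopf map.

\begin{restatable}{theorem}{thmB}\label{thm-main}
Let $\Sigma\subset\sph$ be a connected oriented hypersurface. The following
are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Sigma$ is isoparametric.
\item[\rm(ii)] Up to isometries of the factors and renumbering them, $\Sigma$
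is an open set of a regular level of one of the functions:
\begin{itemize}
\item[\rm(a)] $G(x)$, where $G$ is a Cartan--M\"unzner polynomial;
\item[\rm(b)] $\la x,y\ra$, where $n_1=n_2$;
\item[\rm(c)] $\sum_{i=1}^r\la E_ix,y\ra^2$, where $n_1=n_2$, $2\le r<n_1$,
and $E_i^\top E_j+E_j^\top E_i=2\delta_{ij}I$;
\item[\rm(d)] $\la x,h_r(y)\ra$, where $(n_1,n_2)=(r,2r-1)$ and $r\in\{2,4,8\}$;
\item[\rm(e)] $\la h_8(x),h_8(y)\ra$, where $n_1=n_2=15$;
\item[\rm(f)] $G(xy)$, where $n_1=n_2=7$, $xy$ is the product of octonions,
and $G$ is a Cartan--M\"unzner polynomial of degree $3$, $4$ or $6$.
\end{itemize}
\end{enumerate}
\end{restatable}

The closest earlier work is that of Wang~\cite{Wa}, on two spheres of the same
dimension $n$ and the same radius. He proved Theorem~\ref{thm-poly} in that
setting, treated the types $(1,1)$ and $(2,2)$, and deduced the classification
for $n=3$ and for even $n\ne4$. Theorem~\ref{thm-main} settles the remaining
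types $(3,3)$, $(4,4)$, $(6,6)$, as well as unequal dimensions and radii. It
also shows that (e) has to be added to the list of type $(2,2)$ in
part~(C) of Wang's theorem; see Remark~\ref{rem-e}. Family (b) appears
in~\cite{Ur} for $n=2$, and (c) is due to Cui~\cite{Cui} and Wang. The families
(d)--(f) are obtained by the usual pull-back through Riemannian submersions,
and the levels in (f) are leaves of Radeschi's composed foliations of
$\s^{15}$~\cite{Ra}.

Together with~\cite{dLP,GMY,LTY}, Theorem~\ref{thm-main} completes the
classification in products of two simply connected space forms with curvatures
in $\{-1,0,1\}$. We do not treat two hyperbolic factors of different curvatures.

The proof relies on the classification in a single sphere. Its geometric input
is that the curvature distributions of the slices in the two factors are
isomorphic vector bundles (Lemma~\ref{lem-K}). This leads to obstructions in the
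$K$-theory of projective spaces, which leave only $\s^7\times\s^7$ when
$g_1=g_2\ge3$. There we recover the octonions from a determinantal
representation of $F$. The factorization~\eqref{eq-sep} of the Jacobi
determinant was used in the hyperbolic case in~\cite{LTY}. Our arguments on the
null cone follow ideas of Wood~\cite{Wo} and Nikolayevsky~\cite{Ni}, and
Proposition~\ref{prop-36} uses the spectral construction of~\cite{BNR}.

Section~\ref{sec-prelim} collects the results that we quote.
Theorems~\ref{thm-poly} and~\ref{thm-main} are proved in Sections~\ref{sec-A}
and~\ref{sec-B}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Isoparametric hypersurfaces of spheres}
A Cartan--M\"unzner polynomial of degree $g$ and multiplicities $m_\pm\ge1$ is a
form $G$ on $\R^N$, $2(N-2)=g(m_++m_-)$, such that
\[
|\nabla G|^2=g^2|y|^{2g-2},\qquad \Delta G=\tfrac12g^2(m_--m_+)|y|^{g-2}.
\]
By~\cite{Mu}, every connected isoparametric hypersurface of $\s^{N-1}$ lies in a
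level of such a $G$, and $g\in\{1,2,3,4,6\}$ is its number of principal
curvatures. The focal submanifolds $M_\pm=G^{-1}(\pm1)$ have codimension
$m_\pm+1$, and $G=\cos(g\operatorname{dist}(\cdot,M_+))$. The focal points on a
normal geodesic are $\pi/g$ apart and have multiplicities $m_+$ and $m_-$
alternately. The level $L=G^{-1}(0)$ is $(\min m_\pm-1)$-connected.

A \emph{Clifford system} consists of symmetric matrices $P_0,\dots,P_m$ on
$\R^{2l}$ with $P_aP_b+P_bP_a=2\delta_{ab}I$. It exists if and only if
$m\le\rho(l)$, where $\rho$ is the Radon--Hurwitz function. It is
\emph{definite} if $P_0\cdots P_m=\pm I$. Write $q(y)=(\la P_ay,y\ra)_a$. If
$l=m$, then $m\in\{1,2,4,8\}$ and $q$ is a Hopf map. If $l\ge m+2$, then
\begin{equation}\label{eq-FKM}
G(y)=|y|^4-2|q(y)|^2
\end{equation}
is a Cartan--M\"unzner polynomial with $(m_+,m_-)=(m,l-m-1)$~\cite{FKM}. Here
$M_+=q^{-1}(0)$ is an $\s^{m_-}$-bundle over $\s^{l-1}$ with trivial normal
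bundle. For a unit element $P$ of the span of the $P_a$, let $E_\pm(P)$ be its
eigenspaces. Then $M_-$ is the sphere bundle of $E_+\to\s^m$, and its normal
bundle is stably the pull-back of $E_-$.

We use the following classification; see~\cite{CR} for a general reference.
\begin{enumerate}
\item[(C3)] If $g=3$, then $m_\pm=m\in\{1,2,4,8\}$ and $G=4\det B$, where $B$ is
a linear isomorphism onto the traceless Hermitian $3\times3$ matrices over
$\R,\C,\mathbb H$ or $\mathbb O$, with $\tr B^2=\frac32|y|^2$ (Cartan). The
stabilizer of $G$ in $O(N)$ is $SO(3)$, $PSU(3)\rtimes\Z_2$, $Sp(3)/\pm1$ or
$F_4$, respectively. For $m=2$ it meets $SO(8)$ in $PSU(3)$.
\item[(C4)] If $g=4$, then $\pm G$ has the form~\eqref{eq-FKM}, or it is one of
two homogeneous examples with multiplicities $\{2,2\}$ and
$\{4,5\}$~\cite{CCJ,Chi}.
\item[(C6)] If $g=6$, then $m_\pm=m\in\{1,2\}$, and the levels are the orbits of
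the isotropy representation of $G_2/SO(4)$ or of the adjoint representation of
$G_2$~\cite{Ab,DN,Mi2}. The two focal submanifolds are not congruent. For $m=1$
the stabilizer is $SO(4)$, and $G=4\det B$, where $B$ is an equivariant Hopf map
to the traceless real symmetric $3\times3$ matrices, with
$\tr B^2=\frac32|y|^4$~\cite{Mi1}.
\end{enumerate}
In particular, there are finitely many congruence classes for each $N$. Hence
the members of a connected family of Cartan--M\"unzner polynomials are all
congruent under $SO(N)$.

\subsection{Projective spaces and quadrics}
Let $\lambda$ be the tautological line bundle of $\RP^n$ and put
$\sigma=\lambda-1$, so that $\sigma^2=-2\sigma$. By~\cite{Ad}, $\sigma$ generates
$\widetilde{KO}(\RP^n)\cong\Z/2^{\phi(n)}$ and
$\widetilde K(\RP^n)\cong\Z/2^{\lfloor n/2\rfloor}$. Here $\phi(n)$ counts the
integers $0<i\le n$ congruent to $0,1,2$ or $4$ modulo $8$, and $2^{\phi(n)}$
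divides $N$ if and only if $n<\rho(N)$. The rule
\[
\chi(p+q\lambda)=p-q
\]
defines ring homomorphisms $KO(\RP^n)\to\Z/2^{\phi(n)+1}$ and
$K(\RP^n)\to\Z/2^{\lfloor n/2\rfloor+1}$.

On $\C^N$, the symbol $|y|^2$ means $\sum y_i^2$. Let $Q_N$ be the cone
$|y|^2=0$. Its real coordinate ring is factorial for $N\ge5$. The theorem of
Cassels and Pfister~\cite[Ch.~XI]{Lam} gives:
\begin{enumerate}
\item[(P)] If $s\le N/2$, the form $t_1^2+\dots+t_s^2$ is anisotropic over the
function field $\R(Q_N)$. Consequently~\cite{Wo}, every polynomial map
$\s^{N-1}\to\s^{s-1}$ is constant.
\end{enumerate}

The next lemma also goes back to~\cite{Wo}.

\begin{lemma}\label{lem-quad}
Let $q\colon\s^{l-1}\to\s^m$ be a nonconstant map given by quadratic forms. Then
$l\le2m$. If $l=2m$, the components of $q$ form a Clifford system.
\end{lemma}

\begin{proof}
The fibre over $e$ is the unit sphere of the $1$-eigenspace $V_e$ of the form
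$\la q,e\ra$. Let $k\ge1$ be the maximal rank of $q$. Then $\dim V_e\ge l-k$ for
the images $e$ of the points of rank $k$. Distinct spaces $V_e$ meet only at $0$,
so $l\le2k\le2m$. If $l=2m$, then $k=m$. Thus $\dim V_e\ge m$ on an open set of
$\s^m$ and, by analyticity, everywhere. Applied to $\pm e$, this shows that each
$\la q,e\ra$ is given by an involution.
\end{proof}

Apply this to the restriction of the map $q$ in~\eqref{eq-FKM}. We obtain:
\begin{enumerate}
\item[(Q)] If $l\ge2m$, an $l$-dimensional subspace whose unit sphere lies in
$M_-$ is either some $E_+(P)$, or else $l=2m$ and the subspace is invariant
under all $P_a$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm-poly}}\label{sec-A}

We denote by $\nabla_i$ and $\Delta_i$ the operators of the $i$-th unit sphere.
Let $f$ be a local function such that $c_i=|\nabla_if|$ are positive constants,
and put $\xi_i=\nabla_if/c_i$. Differentiating $|\nabla_if|^2$ shows that the
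$\xi_i$ lie in the kernel of the Hessian of $f$. So they are commuting geodesic
fields, with joint flow
\[
\phi_t(x,y)=(x\cos t_1+\xi_1\sin t_1,\;y\cos t_2+\xi_2\sin t_2),\qquad
f\circ\phi_t=f+c\cdot t.
\]
Write $\{\xi_1,\xi_2\}^\perp=V_1\oplus V_2$, with $V_i$ tangent to the $i$-th
factor. Let $\bt$ act on $V_i$ as the scalar $t_i$, and put
$H=\nabla(\xi_1+\xi_2)$ on $V_1\oplus V_2$. The operator $H$ is self-adjoint for
the inner product weighted by $c_1,c_2$. The differential of $\phi_t$ on
$V_1\oplus V_2$ is
\begin{equation}\label{eq-J}
J(t)=\cos\bt+(\sin\bt)H=\tfrac12e^{-i\bt}(e^{2i\bt}+U)(1-iH),
\end{equation}
where $U=(1+iH)(1-iH)^{-1}$ is unitary. The Jacobian $D=\det J$ satisfies
\begin{equation}\label{eq-div}
\partial_{t_i}\log D=c_i^{-1}(\Delta_if)\circ\phi_t .
\end{equation}

\thmA*

\begin{proof}
If $F$ is a double Cartan--M\"unzner polynomial, then
$|\nabla_iF|^2=g_i^2(1-F^2)$ and $\Delta_iF$ is an affine function of $F$. So
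its regular levels are isoparametric for all $\epsilon_1,\epsilon_2$.

Conversely, let $f$ be the signed distance to an isoparametric hypersurface
$\Sigma$, near one of its points. The angle function is constant on $\Sigma$
by~\cite[Thm.~1]{dLP}, and it is constant along normal geodesics. Hence the
$c_i$ are positive constants. Moreover,
$\epsilon_1\Delta_1f+\epsilon_2\Delta_2f$ is a function of $f$. Put
$\kappa=(\epsilon_1c_1,\epsilon_2c_2)$ and $w=(c_2,-c_1)$. By~\eqref{eq-div},
the derivative of $\log D$ in the direction $\kappa$ depends only on $c\cdot t$.
Therefore
\begin{equation}\label{eq-sep}
D(\tau w+s\kappa)=D(\tau w)D(s\kappa)
\end{equation}
for small $\tau,s$, and hence for all complex $\tau,s$.

Divide by $D(s\kappa)$ and let $s\to\mp i\infty$. Since $1\mp iH$ is invertible,
\eqref{eq-J} gives
\[
D(\tau w)=\exp\bigl(\pm i\tau(c_2\dim V_1-c_1\dim V_2)\bigr)
\]
for both signs. Thus $D(\tau w)=1$, and $D$ depends only on $c\cdot t$.
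By~\eqref{eq-div}, $\Delta_1f/c_1^2=\Delta_2f/c_2^2$, so each $\Delta_if$ is a
function of $f$.

The levels of $f(\cdot,y)$ and $f(x,\cdot)$ are therefore isoparametric in their
spheres. Their focal points are the zeros of $D(t_1,0)$ and $D(0,t_2)$, counted
with multiplicity. So, for all of them, focal points occur at the same values of
$f+c\cdot t$ and with the same multiplicities. After an affine change of $f$, we
may assume that these values are the multiples of $\pi$. By M\"unzner's theorem,
$c_i=g_i$ is then the number of principal curvatures in the $i$-th factor, and
$\cos f$ is a Cartan--M\"unzner polynomial in each variable separately.

By interpolation, $\cos f$ is the restriction of a polynomial $F$ of bidegree
$(g_1,g_2)$. The Cartan--M\"unzner equations for $F$ hold on an open set, hence
everywhere. Thus $\Sigma$ lies locally in a regular level of such an $F$. These
levels are analytic and $\Sigma$ is connected, so it lies in a single one.
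\end{proof}

From now on, $F$ is a double Cartan--M\"unzner polynomial of type $(g_1,g_2)$,
$f=\arccos F$, and $\Sigma_0=F^{-1}(0)$. Both projections make $\Sigma_0$ a
fibre bundle, and we call the fibres \emph{slices}. For $j\in\Z$, let
$\cK^i_j\subset V_i$ be the curvature distribution of the slices in the $i$-th
factor whose focal point occurs at $f+g_it_i=j\pi$. It is a bundle over
$\Sigma_0$, and $\cK^i_{j+g_i}=\cK^i_j$.

\begin{lemma}\label{lem-K}
For every $j$, the bundles $\cK^1_j$ and $\cK^2_j$ are isomorphic. If $g_1$ and
$g_2$ are even, the same holds on the image of $\Sigma_0$ in
$\RP^{n_1}\times\RP^{n_2}$.
\end{lemma}

\begin{proof}
The function $D$ depends only on $g_1t_1+g_2t_2$. Along the line
$\pi/2+g_1t_1+g_2t_2=j\pi$ it vanishes to a constant order, equal to $m_+$ or
$m_-$. Since $e^{-2i\bt}U$ is unitary, \eqref{eq-J} shows that the order of
vanishing in the direction $(1,1)$ equals $\dim\ker J(t)$. So the kernels form a
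vector bundle over the product of $\Sigma_0$ with this line. It equals $\cK^1_j$
where $t_2=0$, and $\cK^2_j$ where $t_1=0$. For even degrees, the construction
commutes with both antipodal maps.
\end{proof}

\begin{lemma}\label{lem-odd}
Suppose that $g_1=g_2$ is even, and let $L\subset\R^N$ be a slice. Then
$N\sigma=0$ in $KO(L/\pm1)$. Hence $k<\rho(N)$ whenever there is an odd map
$\s^k\to L$. In particular, $\min m_\pm<\rho(N)$.
\end{lemma}

\begin{proof}
On the image of $\Sigma_0$ in $\RP^{N-1}\times\RP^{N-1}$, the tangent bundle of
the $i$-th factor is $\R\xi_i\oplus\cK^i_1\oplus\dots\oplus\cK^i_{g_i}$. By
Lemma~\ref{lem-K}, these two bundles are isomorphic. On $L/\pm1$, one is trivial
and the other is stably $N\lambda$. Finally, a $(k-1)$-connected $L$ receives an
odd map from $\s^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-B}

We may change the sign of $F$, and we assume $g_1\le g_2$.

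\subsection{The possible types}

\begin{proposition}\label{prop-types}
Either $g_1=g_2$, or $(g_1,g_2)=(1,2)$.
\end{proposition}

\begin{proof}
Suppose that $g_i\in\{3,6\}$. A slice in the $i$-th factor is then a full flag
manifold with root system $A_2$ or $G_2$, and the classes $w_m(\cK^i_j)$ are the
roots modulo $2$, in angular order; see~\cite{HPT}. This sequence has minimal
period $3$. By Lemma~\ref{lem-K}, both $g_1$ and $g_2$ are periods, so both are
divisible by $3$. For type $(3,6)$, the polynomials $F(x,\cdot)$ and
$F(-x,\cdot)=-F(x,\cdot)$ would be congruent, contrary to (C6). It remains to
exclude the types $(1,4)$ and $(2,4)$.

For type $(1,4)$, we have $F=\la x,\psi(y)\ra$, where
$\psi\colon\s^{4m+1}\to\s^{m+1}$ is a nonconstant polynomial map. This
contradicts (P).

For type $(2,4)$, we have $N_1=l+1$ and $N_2=2l$, where $l=m_++m_-+1$. Write
$F=\la T(y)x,x\ra$, with $T$ symmetric and $T^2=|y|^8I$. Over $\R(Q_{2l})$, the
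image of $T$ is totally isotropic. By (P) it meets a coordinate hyperplane
trivially, so $T$ has rank at most one there. Also $T\ne0$ there, because
$F(x,\cdot)$ restricts to $\operatorname{Re}z^4$ on the plane of a normal
geodesic. By unique factorization, $T=c\,vv^\top$ on $Q_{2l}$, where $c$ is a
form and $v$ is a nonzero isotropic vector of real forms. The degree of $v$ is
not $0$. It is not $1$ either, as $v$ would be a homothetic embedding
$\R^{2l}\to\R^{l+1}$. So $c$ is constant, and for fixed $x$,
\[
F(x,\cdot)=c\,p^2\quad\text{on }Q_{2l},
\]
where $p$ is a real quadratic form.

Let $u,u'$ be orthonormal. The restriction of $F(x,\cdot)$ to their great circle
is a trigonometric polynomial of degree at most $4$, bounded by $1$, with
extreme coefficient $F(x,u+iu')/16$. This coefficient has modulus at most $1/2$,
and equality holds on normal geodesics. On the other hand, $|p(u+iu')|$ is the
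difference of the eigenvalues of $p$ on the plane of $u,u'$. Thus the plane of
each normal geodesic is spanned by eigenvectors for the largest and the smallest
eigenvalue of $p$. These planes cover $\R^{2l}$. So $p$ has two eigenvalues, and
its gradient is tangent to the normal geodesics. The slices then have at most
two principal curvatures, a contradiction.
\end{proof}

\subsection{Degrees one and two}
For type $(1,1)$, we have $F=\la Ex,y\ra$ with $E$ orthogonal, which gives (b).
For type $(1,2)$, the forms $F(x,\cdot)$, $|x|=1$, are given by involutions. They
define a Clifford system of $m+2$ matrices on $\R^{2m+2}$, which gives (d).

\begin{proposition}\label{prop-22}
If $F$ has type $(2,2)$, then, up to sign and isometries of the factors, either
$F=2\sum_{i=1}^r\la E_ix,y\ra^2-|x|^2|y|^2$ as in {\rm(c)}, or $F$ is {\rm(e)}.
\end{proposition}

\begin{proof}
Put $l=N_1=N_2$ and $A=\frac12(|x|^2|y|^2+F)$. When one variable is a fixed unit
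vector, $A$ is the quadratic form of an orthogonal projection of rank $r$. We
may assume $r=\min m_\pm+1\le l/2$. Then
\[
|\nabla_yA|^2=4|x|^2A,\qquad\Delta_yA=2r|x|^2
\]
for the Euclidean operators, and likewise in $x$. For $z=(x,y)\in\R^{2l}$, set
\[
\Psi(z)=(|x|^2-|y|^2)^2+4A(x,y).
\]
Then $|\nabla\Psi|^2=16|z|^2\Psi$ and $\Delta\Psi=8(r+1)|z|^2$. Hence
$|z|^4-2\Psi$ is a Cartan--M\"unzner quartic with multiplicities $(r,l-r-1)$.
Lemma~\ref{lem-odd} gives $r\le\rho(l)$, which excludes the pairs $\{2,2\}$ and
$\{4,5\}$. By (C4), either $|z|^4-\Psi=|q|^2$ or $\Psi=|q|^2$ for some Clifford
system.

In the first case, $|q|^2=4(|x|^2|y|^2-A)$ vanishes on both factors. So the
components of $q$ are bilinear, of the form $2\la E_ix,y\ra$, and $-F$ has the
required form.

In the second case, the system is $P_0,\dots,P_r$, and (Q) applies to both
factors $\R^l$. If one of them is an eigenspace, we may assume
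$q_0=|x|^2-|y|^2$. The other components are then bilinear, and $F$ has the
required form. Otherwise $l=2r$ and both factors are invariant. Then
$q=q'(x)+q''(y)$ with Hopf maps $q',q''$, and $F=\la q'(x),q''(y)\ra$. A Hopf map
is unique up to sign and an isometry of its source, so we may take
$F=\la h_r(x),h_r(y)\ra$. For $r=2,4$, this equals
$2|\la x,y\ra_\F|^2-|x|^2|y|^2$ with $\F=\C,\mathbb H$, which is of the form (c).
\end{proof}

\begin{remark}\label{rem-e}
The function (e) is not of the form (c). Otherwise, either all $E_i$ would
preserve each fibre of $h_8$, or all would map each fibre to the orthogonal one.
In both cases $E_1^{-1}E_2$ would preserve all lines
$\{(u,au):u\in\mathbb O\}$ and the line $\{0\}\times\mathbb O$. Such a map is
$(u,v)\mapsto(Tu,Tv)$, with $T$ commuting with all left multiplications, so it
is scalar. But $E_1^{-1}E_2$ is skew-symmetric.
\end{remark}

\subsection{Higher degrees: the dimension}
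Let $g_1=g_2=g\ge3$, $N=N_1=N_2$, and $X=\RP^{N-1}$.

\begin{proposition}\label{prop-dim}
One has $N=8$.
\end{proposition}

\begin{proof}[Proof for $g=3,6$]
For $g=6$ and $m=2$, we would have $N=14$ and $\rho(N)=2$, contrary to
Lemma~\ref{lem-odd}.

Let $g=3$. Since $F(-x,-y)=F(x,y)$, the structure group of $N\lambda\to X$
reduces to the stabilizer in (C3). This is impossible for $m=1$, as
$w_1(5\lambda)\ne0$, and for $m=8$, as $w_2(26\lambda)\ne0$.

For $m=4$, the group $Sp(3)/\pm1$ lifts to $Sp(3)\cdot U(1)$, because
$H^3(X;\Z)=0$. So there is a complex bundle $W$ of rank $6$, with a symplectic
form valued in a line bundle $\eta\in\{1,\lambda\}$, such that
$\Lambda^2W\otimes\eta=1+14\lambda$. Write $W=p+q\lambda$ in $K(X)$ and $t=p-q$.
Applying $\chi$ gives
\[
\chi(\eta)(t^2-6)/2\equiv-13\pmod{128}.
\]
If $\eta=1$, then $\det W$ is trivial. So $t\equiv2\pmod4$, and the left side is
$-1$ modulo $16$. If $\eta=\lambda$, then $W\cong W^*\otimes\lambda$. So $64$
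divides $t$, and the left side is $3$ modulo $128$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof for $g=4$]
Lemma~\ref{lem-odd} excludes the multiplicities $\{2,2\}$ and $\{4,5\}$. Thus
$F(x,\cdot)$ and $F(\cdot,y)$ are, up to sign, of the form~\eqref{eq-FKM}, with
$N=2l$.

\medskip\noindent\emph{Step 1: reduction to a finite list.}
The manifold $M_+$ is $(m_--1)$-connected, and
$y\mapsto\cos\frac\pi8\,y+\sin\frac\pi8\,P_0y$ is an odd map $M_+\to L$. By
Lemma~\ref{lem-odd}, $N\sigma=0$ on $M_+/\pm1$ and $l\le m+\rho(2l)$. Since
$m\le\rho(l)$, either $l\in\{4,8\}$, or $l=16$ and $6\le m\le9$, or $(m,l)$ is one
of $(1,3),(2,6),(4,12)$.

For $l=16$, each of these systems, except the definite one with $m=8$, is
contained in the system with $m=9$. Passing to the latter only shrinks $M_+$, so
$2^5\sigma=0$ on its $M_+/\pm1$. Its $M_-/\pm1$ is an $\RP^{15}$-bundle over
$\s^9$. The kernel of the restriction of complex $K$-theory to a fibre is the
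image of $K^{-9}(\RP^{15})=\Z$. This image is infinite cyclic, since the total
space has the rational cohomology of $\s^9\times\s^{15}$. So the torsion class
$2^7\sigma$, which vanishes on the fibre, vanishes on $M_-/\pm1$. Tubes around
the two focal sets cover $\RP^{31}$. Hence $2^{12}\sigma^2=-2^{13}\sigma$ is zero
in $K(\RP^{31})$, which is false.

Up to the sign of~\eqref{eq-FKM}, the case $(m,l)=(2,4)$ is $(1,4)$, and the
cases $(6,8)$, $(5,8)$ and indefinite $(4,8)$ are $(1,8)$, $(2,8)$ and
$(3,8)$~\cite{FKM}. So we are left with
\[
(m,l)=(1,3),\ (1,4),\ (2,6),\ (4,12),\ (1,8),\ (2,8),\ (3,8),\ (4,8),\ (8,16),
\]
the last two being definite.

\medskip\noindent\emph{Step 2: both factors have the same $m$ and the same sign.}
This follows from the multiplicities, unless $l=3$ or $\{m_+,m_-\}=\{3,4\}$. In
degrees below $N-2$, restriction from $\Sigma_0$ to a slice is an isomorphism in
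cohomology. By Lemma~\ref{lem-K}, a characteristic class of $\cK^1_j$ in such a
degree vanishes on its slices if and only if that of $\cK^2_j$ does. On a slice,
$\cK^i_j$ is stably the pull-back of the normal bundle of the corresponding
focal submanifold. This pull-back is trivial for $M_+$. For $M_-$, it has
$w_1\ne0$ if $l=3$, and $p_1\ne0$ if $(m,l)=(4,8)$. This settles the two
exceptional cases. We take the common sign to be positive.

\medskip\noindent\emph{Step 3: the Clifford bundle.}
We claim that the spans of the Clifford systems of $F(x,\cdot)$ form a bundle
$\cC\to X$. If $l>2m$, the span is determined by $F(x,\cdot)$, by (Q). For
$(8,16)$, the subspaces in (Q) form an $8$-sphere and a disjoint circle, so the
same holds.

For $(4,8)$, they form two $4$-spheres, given by left and right multiplication
on $\R^{16}=M_2(\mathbb H)$. The symmetries preserving each sphere form the
connected group $Sp(2)\cdot Sp(2)$, which contains $-1$. The symmetry
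$z\mapsto z^*$ exchanges the spheres and reverses the orientation of the normal
bundle of $M_-$. The map $(x,y)\mapsto(-x,y)$ preserves the orientation of the
normal bundle of $F^{-1}(-1)$, as one sees by fixing $y$. So the monodromy over
$X$ does not exchange the spheres, and the claim follows.

Let $\cM_\pm\subset X\times X$ be the images of $F^{-1}(\pm1)$. The forms
$\la Py,y\ra$ define a section of $\cC^*$ that vanishes transversally on $\cM_+$.
Fix $y$. The corresponding fibre $M_+/\pm1\subset X$ of $\cM_+$ is then the
transversal zero set both of a section of $\cC^*$ and of a section of a trivial
bundle. Hence $w_{m+1}(\cC)=0$, and $\cC$ is trivial on $M_+/\pm1$. An odd map
$\s^{m_-}\to M_+$ now shows that $\cC$ is trivial on $\RP^{m_-}\subset X$. In all
our cases, it follows that $w_1(\cC)=w_2(\cC)=0$.

\medskip\noindent\emph{Step 4: characteristic classes.}
Assume $N\ne8$. Let $S$ be the spinor bundle of $\cC$, of real rank $2\delta$.
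For $m=1,2,3,4,8$ we have $\delta=1,2,4,4,8$, and $S$ is a bundle over
$\F=\R,\C,\mathbb H,\mathbb H,\R$. The trivial bundle $\R^N$ is a Clifford module,
so it equals $S\otimes_\F W$ for an $\F$-bundle $W$. Put $e=\dim_\R\F$. The real
ranks $d_S,d_W$ are at most $N/2$ and satisfy $d_Sd_W=eN$. Moreover,
$S\otimes_\R W\cong\R^{eN}$ is trivial. We claim that, after possibly tensoring
both bundles with $\lambda$,
\begin{equation}\label{eq-w}
w(S)=w(W)=1 .
\end{equation}

Let $2^k$ be the least power of two with $2^k\ge N$, and let $a=w_1(\lambda)$.
Write either bundle as $d+q\sigma$ in $KO(X)$, and let $q_0\in[0,2^k)$ be the
residue of $q$. Its total class is $(1+a)^{q_0}$. If $q_0\ge N$, then
$N=3\cdot2^{k-2}$ and $w_{2^{k-1}}\ne0$, contrary to $d\le N/2$. So
$w_{q_0}\ne0$, and $q_0\le d$. Also $e$ divides $q_0$. Thus
$\chi\equiv\chi_0\pmod{2^{k+1}}$, where $\chi_0=d-2q_0$ is a multiple of $e$ and
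$|\chi_0|\le d$.

For $N=6,12,16,24,32$ we have $\phi(N-1)=3,6,7,11,15$. So the identity
$\chi(S)\chi(W)=eN$ gives
\[
\chi_0(S)\chi_0(W)\equiv eN\pmod{e2^{k+1}}.
\]
The left side has modulus at most $eN$. Hence it equals $eN$, or else $N=2^k$
and it equals $-eN$. In the latter case, both $\chi_0$ are $\pm d$, and these are
divisible by $2e$. Since $4eN$ divides $2^{\phi(N-1)+1}$ for $N=16,32$, the
congruence then holds modulo $4eN$, which is absurd. So either $q_0=0$ for both
bundles, or $q_0=d$ for both. This proves~\eqref{eq-w}.

\medskip\noindent\emph{Step 5: the contradiction.}
Over the sphere bundle $Y$ of $\cC$, we have the eigenspace decomposition
$S=S_+\oplus S_-$, and $w_i(S_\pm)=0$ for $0<i<\delta$. Indeed, for $m\le4$ these
are $\F$-line bundles, and for $m=8$ the bundle $\cC$ is trivial on $\RP^7$.
By~\eqref{eq-w},
\[
w(S_\pm)=1+u,\qquad\deg u=\delta,\qquad u^2=0.
\]
The bundle $E_+\to Y$ is $S_+\otimes_\F W$. In the indefinite case $(4,12)$, one
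has to replace $S_+$ by $S_-$ on a summand of $W$. The splitting principle
and~\eqref{eq-w} give $w(E_+)=(1+u)^{l/\delta}$.

Now $\cM_-$ is the projective bundle of $E_+$. Let $a,b\in H^1(\cM_-;\Z_2)$ be
the classes coming from the two factors of $X\times X$. The projective bundle
relation reads $b^l=(l/\delta)\,u\,b^{l-\delta}$. Hence $b^{l+\delta}=0$, and so
$b^{N-1}=0$. On the other hand, $w_{m+1}(\cC)=0$ implies that
$H^*(X)\to H^*(Y)\to H^*(\cM_-)$ is injective, so $a^{N-1}\ne0$. By Step~2 we may
exchange the two factors, which gives $a^{N-1}=0$. This is a contradiction.
\end{proof}

\subsection{Higher degrees: the octonions}
We now have $N=8$. Say that $F$ \emph{factors} if $F=G\circ\mu$, where
$\mu\colon\R^8\times\R^8\to\R^8$ is bilinear and $|\mu(x,y)|=|x||y|$. Then $G$ is
congruent to $F(x,\cdot)$. By Hurwitz's theorem, $\mu$ is the octonion product up
to three isometries, so $F$ is of the form (f).

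\begin{lemma}\label{lem-pair}
Let $b_0,\dots,b_m$, $m\ge1$, be biquadratic forms on $\R^8\times\R^8$ which
define a Clifford system in each variable when the other is a fixed unit vector.
Then they are quadratic forms in a single bilinear map $\mu$ as above.
\end{lemma}

\begin{proof}
Write $b_a=\la P_a(x)y,y\ra$. By Proposition~\ref{prop-22},
\[
\pm P_0(x)=2\sum_{i=1}^4E_ix\,(E_ix)^\top-|x|^2I .
\]
Work first over $\R(Q_8)$. A relation $\sum c_iE_ix=0$ implies $\sum c_i^2=0$, so
the vectors $E_ix$ are independent by (P). They form a basis of the image of
$P_0$, and $P_1$ preserves this image. Let $c$ be the matrix of $P_1$ in this
basis. It is skew-symmetric because $P_1P_0$ is. Since $P_1^2=0$, we get
$c^\top c=0$, and $c=0$ by (P).

Therefore $P_1(x)E_ix=|x|^2E_{4+i}x$ for certain linear maps $E_5,\dots,E_8$. For
real unit $x$, the vectors $E_1x,\dots,E_8x$ form an orthonormal basis. Put
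$\mu(x,y)=(\la E_ix,y\ra)_i$. In this basis $P_0(x)$ is constant, and each
$P_a(x)$, $a\ge1$, is off-diagonal with a block in $O(4)$. These blocks are
polynomial in $x\in\s^7$, so they are constant by (P).
\end{proof}

The complexification of a compact linear group has closed orbits through real
points~\cite{Bi}. Hence, for every complex $y$ with $|y|^2=1$, the form
$F(\cdot,y)$ is congruent under $SO(8,\C)$ to the real ones. The same holds for
$F(x,\cdot)$.

\begin{proposition}\label{prop-4}
If $g=4$, then $F$ factors.
\end{proposition}

\begin{proof}
We are in the case $(m,l)=(1,4)$. Put $A=\frac12(|x|^4|y|^4-F)$. For real unit
$x$, we have $A(x,\cdot)=(q_0+iq_1)(q_0-iq_1)$, a product of two distinct
irreducible quadrics. So $A(x,\cdot)$ is such a product whenever $x\in\C^8$ and
$|x|^2\ne0$. The two factors define a double cover of
$\mathbb{CP}^7\setminus\{|x|^2=0\}$, which is homotopy equivalent to $X$. This is
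the orientation cover of $\cC$, and it is trivial by Step~3.

By Gauss's lemma, $A$ has two conjugate irreducible factors that are quadratic in
$y$. Any other factor would be $|x|^2$, which does not divide $A(\cdot,y)$. Thus
$A=\beta\bar\beta$ with $\beta$ biquadratic. By unique factorization in each
variable, $\operatorname{Re}\beta$ and $\operatorname{Im}\beta$ satisfy the
hypothesis of Lemma~\ref{lem-pair}.
\end{proof}

\begin{proposition}\label{prop-36}
If $g=3$ or $g=6$, then $F$ factors.
\end{proposition}

\begin{proof}
Put $d=g/3$. Let $\mathcal H$ be the space of traceless $3\times3$ matrices that
are Hermitian if $d=1$, and real symmetric if $d=2$. Fix real unit vectors
$x_0,y_0$. By (C3) and (C6), $F(\cdot,y_0)=4\det B$ and $F(x_0,\cdot)=4\det C$,
where $B,C\colon\R^8\to\mathcal H$ have degree $d$.

Let $\cS=\{y\in\C^8:|y|^2=1\}$, which is homotopy equivalent to $\s^7$. The pairs
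$(y,R)\in\cS\times SO(8,\C)$ with $F(x,y)=4\det B(Rx)$ for all $x$ form a
principal bundle over $\cS$. Its group acts on the values of $B$ by conjugation,
through $PGL_3$ if $d=1$ and through $SO_3$ if $d=2$. In the first case the
bundle lifts to $SL_3$, since $H^2(\cS;\Z_3)=0$. We obtain an algebraic bundle
$\mathcal W\to\cS$ of rank $3$, with group $SL_3$ or $SO_3$. It carries traceless
endomorphisms $\bB(x,y)$, locally given by $B(Rx)$, such that
\begin{equation}\label{eq-B}
\tr\bB^2=\tfrac32|x|^{2d},\qquad4\det\bB=F .
\end{equation}

\medskip\noindent\emph{Step 1: after possibly transposing $C$, the pair
$(\mathcal W,\bB(x_0,\cdot))$ is isomorphic to the trivial bundle with
endomorphism $C$.}
Both endomorphisms have the spectral variety
\[
Z=\{(y,z)\in\cS\times\C:4z^3-3z=F(x_0,y)\}.
\]
Among the matrices in $\mathcal H\otimes\C$ with a given characteristic
polynomial, the cyclic ones form a dense orbit, along which the map to
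characteristic polynomials is a submersion. Moreover, $C$ maps $\cS$ onto the
quadric $\{\tr C^2=\frac32\}$, as an isomorphism if $d=1$ and as an $SL_2$-bundle
if $d=2$. Consequently $Z$ is normal, and all fibres of $z\colon Z\to\C$ are
reduced and irreducible.

The complexified symmetry group of $F(x_0,\cdot)$ has universal cover
$\Gamma=SL_3$ or $SL_2\times SL_2$. It acts transitively on the general fibre of
$z$, which is homotopy equivalent to the slice $L$. Units on $Z$ are
$\Gamma$-invariant, so they are functions of $z$, and hence constant.

Letting $z$ act by the endomorphisms, we regard both bundles as reflexive
sheaves of rank one on $Z$. Let $\mathcal N$ be the line bundle of homomorphisms
between them on the smooth locus. It suffices to show that $\mathcal N$ is
trivial.

Over $L$, denote the eigenline bundles of $C$ by $\ell_a$ and those of
$\bB(x_0,\cdot)$ by $\ell'_a$, with matching eigenvalues. Then
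$\cK^2_j\cong\Hom(\ell_a,\ell_b)$ and $\cK^1_j\cong\Hom(\ell'_a,\ell'_b)$ as real
bundles, where $a,b$ label the two eigenvalues that meet at $f=j\pi$. For $d=2$,
we have $\Hom(\ell_a,\ell_b)\cong\ell_c$ with $c$ the third index, so
Lemma~\ref{lem-K} gives $\ell'_c\cong\ell_c$. For $d=1$, it gives
\[
c_1(\ell'_a)-c_1(\ell'_b)=\pm\bigl(c_1(\ell_a)-c_1(\ell_b)\bigr).
\]
The three cyclic differences add up to zero and any two are independent, so the
signs agree. Transposing $C$ reverses them. Since the three Chern classes also
add up to zero, we may again assume $\ell'_a\cong\ell_a$.

Thus $\mathcal N$ is topologically trivial on the general fibre of $z$. It admits
a $\Gamma$-linearization~\cite{KKLV}. As $\Gamma$ is $2$-connected, the character
by which a general stabilizer acts is determined by the topological type, so it
is trivial. Hence $\mathcal N$ has a nonzero invariant rational section. Its
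divisor is a sum of fibres of $z$, and so it is principal. This proves the claim.

\medskip\noindent\emph{Step 2: $\bB$ is bihomogeneous.}
We now regard $\bB$ as a matrix of regular functions, with $\bB(x_0,\cdot)=C$.
Automorphisms commuting with $C$ are units on $Z$, hence constant. For $d=2$, the
trivialization of Step~1 can therefore be scaled to be orthogonal. In both
cases, it is the unique section of the $PGL_3$- or $SO_3$-bundle for which
$\bB(x_0,\cdot)=C$, because a map $\cS\to PGL_3$ lifts to $SL_3$. Applying
uniqueness to the symmetries $(y,R)\mapsto(-y,-R)$ and
$(y,R)\mapsto(\bar y,\bar R)$, we get $\bB(x,-y)=(-1)^d\bB(x,y)$, and
$\bB(x,y)\in\mathcal H$ for real $x,y$.

Let $p\equiv d\pmod2$ be minimal such that all entries of all $\bB(x,\cdot)$ are
restrictions of forms of degree $p$. Let $\bar\bB(x)$ be the restriction of these
forms to $Q_8$. It is nonzero for some real $x$. Suppose that $p>d$.
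By~\eqref{eq-B}, each $\bar\bB(x)$ is nilpotent.

If $d=2$, some power of $\bar\bB(x)$ is a nonzero symmetric matrix of square zero
over $\R(Q_8)$. Its columns are isotropic, contrary to (P).

Let $d=1$, so that $p\ge3$, and let $\mathcal E$ be the span of the matrices
$\bar\bB(x)$ over $\C(Q_8)$. By polarizing~\eqref{eq-B}, we see that
$\tr\bB(x)\bB(x')$ is constant on $\cS$ and that $\tr\bB(x)^2\bB(x')$ is cubic in
$y$. Since $C=\bB(x_0)$ has degree one, comparing degrees gives
\[
\tr(TC^k)=0\qquad(T\in\mathcal E,\ k=0,1,2).
\]
For an orthonormal basis $e_i$ of $\R^8$, we also have
\[
\bB(x)^2=\tfrac12|x|^2I+\tfrac23\sum_i\tr\bigl(\bB(x)^2\bB(e_i)\bigr)\bB(e_i).
\]
As $p+3\le2p$, this shows that $\bar\bB(x)^2\in\mathcal E$. So $\mathcal E$
contains a matrix $v\alpha^\top$ of rank one, namely $\bar\bB(x)$ or its square,
and $\alpha^\top C^kv=0$ for $k=0,1,2$. But the characteristic polynomial of $C$
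over $\C(Q_8)$ is $z^3-\det C$. It is irreducible, because $\det C$ cuts out on
$Q_8$ the nilpotent cone, which is reduced. So every nonzero vector is cyclic for
$C$, a contradiction.

Therefore $p=d$, and $\bB\colon\R^8\times\R^8\to\mathcal H$ has bidegree $(d,d)$
and satisfies $\tr\bB^2=\frac32|x|^{2d}|y|^{2d}$. If $d=1$, this says that
$F=4\det\bB$ factors. If $d=2$, then $\bB$ is, up to scale, a nonconstant
quadratic map $\s^7\to\s^4$ in each variable. By Lemma~\ref{lem-quad}, its
components satisfy the hypothesis of Lemma~\ref{lem-pair}, and again $F$ factors.
\end{proof}

\subsection{The proof}
It remains to assemble the preceding results.

\thmB*

\begin{proof}
(ii) $\Rightarrow$ (i). The levels in (a) are cylinders over isoparametric
hypersurfaces. The functions in (b), (d), (e), (f), and the function
$2\sum\la E_ix,y\ra^2-1$ associated with (c), are Cartan--M\"unzner polynomials in
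each variable, with the same multiplicities. So their regular levels are
isoparametric, as shown at the start of the proof of Theorem~\ref{thm-poly}.

(i) $\Rightarrow$ (ii). If $\varTheta^2\equiv1$, the signed distance to $\Sigma$
depends on only one of the two variables, and M\"unzner's theorem gives (a).
Otherwise, by Theorem~\ref{thm-poly}, $\Sigma$ lies in a regular level of a double
Cartan--M\"unzner polynomial $F$. By Proposition~\ref{prop-types}, its type is
$(1,2)$ or $(g,g)$. The types $(1,1)$ and $(1,2)$ give (b) and (d). The type
$(2,2)$ gives (c) or (e), by Proposition~\ref{prop-22}. If $g\ge3$, then
$n_1=n_2=7$ by Proposition~\ref{prop-dim}, and Propositions~\ref{prop-4}
and~\ref{prop-36} give (f).
\end{proof}

\end{document}
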